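\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\title[Non-flat NHYM connections via line bundles]{Non-flat non-Hermitian Yang--Mills connections\\via line bundles on a double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ren's theorem that a smoothly trivial
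rank-two bundle over a projective surface can carry a non-flat
non-Hermitian Yang--Mills connection whose two holomorphic bundles
are stable. On a double cover, each of these bundles is a sum of two
line bundles exchanged by the deck involution. A destabilizing
subsheaf would make the summands isomorphic, and one period of a
one-form excludes this by the maximum principle. The proof needs
neither the polystability of Hermitian--Einstein bundles nor the
K\"ahler identities, and it computes no holonomy. Reversing the
argument gives the exact range of parameters for which each bundle
is stable.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Kaledin and Verbitsky \cite{KV} proposed to study the
Hermitian--Einstein equations for connections that need not be
unitary, taking the theory of flat complex connections as a model.
The solutions are called non-Hermitian Yang--Mills (NHYM)
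connections. A solution has two holomorphic structures, one read
from its $(0,1)$ part and the other from its $(1,0)$ part, and the
moduli theory of \cite{KV} rests on their stability.

If the Chern classes vanish, the unitary solutions are flat
\cite{Lubke}, so one might expect the same of all solutions.
Ren \cite{Ren} showed that this fails even when both holomorphic
structures are stable. Our purpose is to prove his theorem by
elementary means.

A connection $D$ on a complex vector bundle over a compact K\"ahler
manifold with K\"ahler form $\omega$ is \emph{NHYM} when its
curvature $F_D$ has type $(1,1)$ and
\[
 i\Lambda_\omega F_D=\lambda\Id
\]
for some number $\lambda$, the \emph{Einstein constant}. The other
terms used below are defined in Section~\ref{sec:construction}.

\medskip
\noindent\textbf{Question~8.8 of \cite{KV}.}
\emph{Must an NHYM connection be flat if the Chern classes of its
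bundle are zero?}
\medskip

Ren's counterexample is built from the matrices
\[
 P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 Q=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S=iPQ.
\]
Take a compact curve $B$ of genus $b\ge2$ and a connected unramified
double cover $C\to B$, and call its involution $\tau$. Fix a
$\tau$-invariant K\"ahler form $\omega_C$, a holomorphic one-form
$\alpha$ and a loop $\ell$ on $C$ with
\begin{equation}\label{eq:alpha}
 \tau^*\alpha=-\alpha,\qquad \int_\ell\alpha=i.
\end{equation}
With $T_1=\CC/(\ZZ+i\ZZ)$, define
\[
 \begin{gathered}
 X=C\times T_1,\qquad g(c,z)=(\tau c,-z),\qquad
 q:X\longrightarrow Z=X/\langle g\rangle,\\
 E_Z=(X\times\CC^2)/\bigl((x,v)\sim(gx,Sv)\bigr).
 \end{gathered}
\]
The K\"ahler form $\omega$ on $Z$ is determined by
$q^*\omega=\omega_C+\frac i2\,\dd z\wedge\dd\bar z$.

\begin{theorem}[{Ren \cite[Theorem~1.1]{Ren}}]\label{thm:main}
For nonzero real numbers $s$ and $t$, consider the connection
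\[
 \widetilde D=\dd+sP\alpha+tQ\,\dd\bar z
\]
on $X\times\CC^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The surface $Z$ is projective. The rank-two bundle $E_Z$ is
smoothly trivial, so its integral Chern classes are zero. It carries
a connection $D$ and a positive definite Hermitian metric $h_0$ that
pull back to $\widetilde D$ and the standard metric.
\item One has
$q^*F_D=F_{\widetilde D}=st[P,Q]\,\alpha\wedge\dd\bar z\not\equiv0$,
and $D$ is NHYM for $\omega$ with Einstein constant zero.
\item The connection $D$ is irreducible, and $h_0$ is harmonic.
\item If $s,t\notin(\pi/2)\ZZ$, the induced and conjugate-dual
holomorphic bundles of $D$ are both stable.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) are direct checks, and we carry them out much as
Ren does. The substance of the theorem is (iv), and this is where
the two proofs differ.

In \cite{Ren}, each holomorphic bundle is given its flat unitary
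Chern connection. The K\"ahler identities show that holomorphic
endomorphisms are parallel. Together with the Kobayashi--L\"ubke
theorem that Hermitian--Einstein bundles are polystable
\cite[Ch.~V, \S8]{Kobayashi}, this reduces stability to
irreducibility of the holonomy, which is then computed separately
for the two bundles.

We omit all of these steps and work from the definition of
stability. Upstairs, either Dolbeault operator is
$\dbar+\operatorname{diag}(\bar\theta,-\bar\theta)$ in a suitable
constant basis, where $\theta$ is a holomorphic one-form. A
destabilizing line bundle must map isomorphically to both summands.
The ratio of the two maps is a function on $X$, and the maximum
principle forces the periods of $\im\theta$ into $(\pi/2)\ZZ$. One
lemma thus handles both bundles. Beyond the maximum principle and
the usual reduction to line bundles, it needs only that a nonzero
effective divisor has positive volume.

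The ideas behind this lemma are classical. Both bundles are direct
images of line bundles under $q$. The study of such direct images
through their splitting on the cover goes back at least to
Narasimhan--Ramanan \cite{NR} for curves and Takemoto
\cite{Takemoto} for surfaces; see \cite[\S2]{Kim} for a recent
account of double covers of curves. The maximum-principle step is
the familiar argument that a holomorphically trivial flat unitary
line bundle has trivial character, as in the Appell--Humbert
theorem \cite[\S2]{Mumford}. Our contribution is to apply these
ideas to Ren's example. We prove the case we need in full.

Non-flat solutions on four-tori, without the stability in (iv),
come from earlier work of Dallagnol--Jardim and Mosna--Jardim, as
explained in \cite[\S1]{Ren}. Pan--Shen--Zhang
\cite[Theorem~1.2]{PSZ} characterize the NHYM connections that have
a harmonic metric, and Wang \cite{Wang} studies the geometry of the
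moduli space. Ren goes on to describe the NHYM connections with a
fixed induced bundle \cite[Theorems~1.2 and~1.3]{Ren}. We neither
use nor reprove those results.

Section~\ref{sec:construction} contains the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:exceptional} is a
supplement that determines when stability fails.

\section{The surface construction and its stability}
\label{sec:construction}

Write a connection as $D=\dd+A$ in a frame that is unitary for a
Hermitian metric $h$, and let $A^*$ be the conjugate transpose of
the matrix of one-forms $A$. If $F_D$ has type $(1,1)$, the
\emph{induced} and \emph{conjugate-dual} holomorphic bundles have
the Dolbeault operators
\begin{equation}\label{eq:two-structures}
 \dbar+A^{0,1}\qquad\text{and}\qquad\dbar-(A^{1,0})^*,
\end{equation}
where $h$ is used to identify the bundle with its conjugate dual.
Put
\[
 A^{\mathrm u}=\tfrac12(A-A^*),\qquad \psi=\tfrac12(A+A^*),\qquad
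 D_h=\dd+A^{\mathrm u}.
\]
The metric $h$ is \emph{harmonic} when $D_h^*\psi=0$
\cite[Definition~1.1]{PSZ}. We call $D$ \emph{irreducible} when its
only invariant subbundles are zero and the whole bundle.

The matrices $P$, $Q$ and $S$ are Hermitian, have square $\Id$, and
anticommute in pairs. Sections of $E_Z$ are the maps
$v:X\to\CC^2$ with $g^*v=Sv$. Hence an operator $\dd+A$ or
$\dbar+A$ descends to $E_Z$ if $g^*A=SAS^{-1}$. In particular, this
holds whenever
\begin{equation}\label{eq:descent}
 A=P\beta_1+Q\beta_2,\qquad g^*\beta_j=-\beta_j.
\end{equation}

Stability always refers to slopes. We need two standard facts about
degrees on a compact connected K\"ahler surface.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a rank-two holomorphic bundle $\cE$ of degree zero is not
stable, there is a nonzero holomorphic map $N\to\cE$ from a line
bundle with $\deg N\ge0$. One takes for $N$ the double dual of a
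destabilizing rank-one subsheaf, which is invertible and has the
same degree \cite[Ch.~V]{Kobayashi}.
\item A nonzero holomorphic map of line bundles $N\to L$ with
$\deg N\ge\deg L$ is an isomorphism. Indeed, its zero divisor has
volume $\deg L-\deg N\le0$ and is therefore empty.
\end{enumerate}

Let $M$ be $P$ or $Q$, and let $\theta$ be a closed holomorphic
one-form on $X$ with $g^*\theta=-\theta$. The operator
$\dbar+M\bar\theta$ has square zero and descends by
\eqref{eq:descent}. We denote the resulting holomorphic bundle on
$Z$ by $\cE(M,\theta)$.

\begin{lemma}[Period criterion]\label{lem:period}
If $\im\int_\gamma\theta\notin(\pi/2)\ZZ$ for some loop $\gamma$ in
$X$, then $\cE(M,\theta)$ is stable for every K\"ahler form on $Z$.
\end{lemma}

\begin{proof}
Write $\cE=\cE(M,\theta)$. Choose $e_+\ne0$ with $Me_+=e_+$ and put
$e_-=Se_+$. Then $Me_-=-e_-$, so
\[
 q^*\cE=L_+\oplus L_-,\qquad
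 L_\pm=(X\times\CC e_\pm,\ \dbar\pm\bar\theta).
\]
The involution $(x,v)\mapsto(gx,Sv)$ exchanges $L_+$ and $L_-$.
Both are smoothly trivial, so they have degree zero, and so does
$\cE$.

Suppose that $\cE$ is not stable. Take $N\to\cE$ as in (a), and let
$\sigma_\pm:q^*N\to L_\pm$ be the components of its pullback. The
involution exchanges these components, so neither is identically
zero. Since $\deg q^*N=2\deg N\ge0$, both are isomorphisms by (b).
Thus $\sigma_+\sigma_-^{-1}:L_-\to L_+$ is a holomorphic
isomorphism. It sends $e_-$ to $ue_+$, where the smooth function
$u:X\to\CC^*$ satisfies
\begin{equation}\label{eq:u}
 \dbar u+2u\bar\theta=0.
\end{equation}

On the universal cover of $X$, write $\theta=\dd f$ with $f$
holomorphic. By \eqref{eq:u}, the function
\[
 w=u\,e^{2\bar f-2f}=u\,e^{-4i\im f}
\]
is holomorphic. Its modulus $|w|=|u|$ attains a maximum because $X$
is compact, so $w$ is a nonzero constant. Hence $e^{4i\im f}=u/w$
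is single-valued on $X$. This gives
$4\im\int_\gamma\theta\in2\pi\ZZ$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first note that the data exist. A nonzero class in
$H^1(B,\ZZ/2)$ gives $C$, and averaging gives $\omega_C$. As $C$ has
genus $2b-1>b$, some holomorphic one-form $\eta$ on $C$ is not
$\tau$-invariant. The nonzero holomorphic form $\eta-\tau^*\eta$ is
not exact, so a multiple of it satisfies \eqref{eq:alpha} for some
$\ell$. Put $A=sP\alpha+tQ\,\dd\bar z$.

(i) The surface $Z$ is a free finite quotient of the projective
surface $X$, hence smooth and projective. The connection descends by
\eqref{eq:descent}, and the metric descends because $S$ is unitary.
The bundle $E_Z$ is pulled back from the flat bundle
$(C\times\CC^2)/\langle(\tau,S)\rangle$ on $B$. That bundle has
degree zero, so it is smoothly trivial: rank and degree classify
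smooth complex vector bundles on a compact curve.

(ii) Since $\dd A=0$,
\[
 F_{\widetilde D}=A\wedge A=st[P,Q]\,\alpha\wedge\dd\bar z
 =2st\,PQ\,\alpha\wedge\dd\bar z\not\equiv0.
\]
This form has type $(1,1)$. It is primitive because
$\alpha\wedge\dd\bar z\wedge q^*\omega=0$.

(iii) Suppose that $\widetilde D$ preserves a line subbundle, and
let $v$ generate it on a small open set where $\alpha\ne0$. The
curvature preserves the subbundle, so $PQ$ does too on this set. The
subbundle therefore contains
\[
 \widetilde D_{\partial/\partial\bar z}(PQv)
 -PQ\,\widetilde D_{\partial/\partial\bar z}v
 =t[Q,PQ]v=-2tPv.
\]
But $P$ and $PQ$ are invertible and anticommute, so they have no
common eigenvector. Thus $\widetilde D$, and hence $D$, is
irreducible.

For harmonicity, take a local real orthonormal frame $(\xi_j)$ on
$X$ with each vector tangent to one factor. Then
\[
 D_{h_0}^*\psi=\dd^*\psi-\sum_j[A^{\mathrm u}(\xi_j),\psi(\xi_j)],
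 \qquad \psi=sP\re\alpha+tQ\re\dd z.
\]
Each commutator is between two multiples of $P$ or two multiples of
$Q$, and so vanishes. The real part of a holomorphic one-form on a
curve is coclosed, and it remains so on a Riemannian product. Hence
$\dd^*\psi=0$ as well.

(iv) By \eqref{eq:two-structures}, the two Dolbeault operators are
$\dbar+tQ\,\dd\bar z$ and $\dbar-sP\bar\alpha$. The two bundles are
therefore
\begin{equation}\label{eq:two-bundles}
 \cE(Q,t\,\dd z)\qquad\text{and}\qquad\cE(P,-s\alpha).
\end{equation}
The form $t\,\dd z$ has period $it$ on the loop from $0$ to $i$ in
$T_1$, and $-s\alpha$ has period $-is$ on $\ell$.
Lemma~\ref{lem:period} applies to both bundles.
\end{proof}

\section{The exceptional parameters}\label{sec:exceptional}

The proof of Lemma~\ref{lem:period} can be reversed, so the period
condition is also necessary. We keep the notation of that proof.

\begin{proposition}\label{prop:converse}
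If every period of $\im\theta$ on $X$ lies in $(\pi/2)\ZZ$, then
$\cE(M,\theta)$ is a direct sum of two line bundles of degree zero.
\end{proposition}

\begin{proof}
For $a\in\CC^*$, the function $u=ae^{4i\im f}$ is single-valued on
$X$, and $\dd u=2u(\theta-\bar\theta)$. In particular, $u$ satisfies
\eqref{eq:u}. Since $g^*\theta=-\theta$, the product $u\,g^*u$ is a
nonzero constant, and we choose $a$ to make it $1$. Define
\[
 Je_-=ue_+,\qquad Je_+=u^{-1}e_-.
\]
Then $J$ is a holomorphic endomorphism of $L_+\oplus L_-$ with
$J^2=\Id$. The identity $g^*u=u^{-1}$ gives $g^*J=SJS^{-1}$, so $J$
descends, and its eigenbundles split $\cE(M,\theta)$. Upstairs they
are spanned by the nowhere vanishing smooth sections $e_-\pm ue_+$.
Each is thus a line bundle of degree zero.
\end{proof}

\begin{corollary}
Let $D$ be as in Theorem~\ref{thm:main}. Its induced bundle is
stable if and only if $t\notin(\pi/2)\ZZ$. Its conjugate-dual bundle
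is stable if and only if some period of $s\im\alpha$ on $C$ lies
outside $(\pi/2)\ZZ$. Both bundles are always polystable.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:period} and Proposition~\ref{prop:converse} to
the bundles \eqref{eq:two-bundles}, noting that the periods of
$\im(t\,\dd z)$ form the group $t\ZZ$.
\end{proof}

The restriction on $t$ in Theorem~\ref{thm:main}(iv) is therefore
sharp. The restriction on $s$ can be dropped when $\im\alpha$ has an
irrational period $r$, since $s$ and $sr$ cannot then both lie in
$(\pi/2)\ZZ$ for $s\ne0$.

\end{document}
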